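# Percolation with constant freezing on the square lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** In percolation with constant freezing, edges open at rate $1$, and each cluster, whatever its size, freezes at rate $\alpha$ and then stops growing. Mottram showed that on $\mathbb Z^d$ all clusters stay finite when $\alpha$ is large, and left open whether an infinite cluster forms for any $\alpha>0$. We prove that on $\mathbb Z^2$ it does for all small $\alpha$. We also show that it appears at a deterministic time, that clusters have exponential tails before this time, and that there is no infinite cluster at the time itself. We start from the idea behind Kiss's analysis of diameter-frozen percolation: the fate of the process is decided in a near-critical window, in which there are few macroscopic clusters. Here freezing displaces the window, so we have to construct it one scale at a time.

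**Contents.** 1. Introduction. 2. Preliminary results. 3. Proof of the main results. 4. Proof of Proposition 3.4. 5. Proof of Proposition 3.5. A. Appendix.

## 1 Introduction

In models of gelation, clusters join to form larger ones until some mechanism stops their growth. On a graph this mechanism is usually a size threshold. Aldous [2] froze the clusters of the binary tree when they become infinite. Van den Berg, de Lima and Nolin [7] froze those of $\mathbb Z^2$ when their diameter reaches $N$. A rule which ignores the size was studied by Ben-Naim and Krapivsky [4] on the complete graph, and by Mottram [15] on general graphs.

Let $D\subset\mathbb Z^2$ be finite and let $\alpha>0$. At time $0$ all edges of $D$ are closed and all vertices are *warm*. A closed edge whose endpoints are both warm opens at rate $1$. Each warm open cluster *freezes* at rate $\alpha$, and its vertices then stay frozen forever. This is *percolation with constant freezing* (PCF) with free boundary. With *warm boundary*, clusters which touch the boundary of $D$ never freeze. An *infinite-volume limit* is any weak limit of the joint law of the opening times, with either boundary rule, along a sequence $D\uparrow\mathbb Z^2$.

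Mottram constructed PCF in infinite volume on amenable transitive graphs. He showed that on trees infinite clusters appear when $\alpha$ is small, and that on $\mathbb Z^d$ they do not when $\alpha$ is large. His simulations indicate that $\mathbb Z^2$ also has a percolating phase. To our knowledge, such a phase has not been established on $\mathbb Z^d$ for any $d\geq2$. We establish it for $d=2$.

Write $\Lambda_n=[-n,n]^2\cap\mathbb Z^2$. Let $\theta(p)$ be the percolation probability of Bernoulli bond percolation on $\mathbb Z^2$.

**Theorem 1.1.** *For all $t>\log2$ and $\kappa>0$ there is $\alpha(t,\kappa)>0$ such that for $\alpha\le\alpha(t,\kappa)$, all $n\geq1$, all finite $D\supset\Lambda_{20n}$ and either boundary rule,*
$$\mathbb P(0\leftrightarrow\partial\Lambda_n\text{ at time }t)\ \ge\ \theta(1-e^{-t})-\kappa .$$

Without freezing, the configuration at time $t$ is Bernoulli percolation with parameter $1-e^{-t}$, and this dominates PCF. So the bound is asymptotically exact. Since open edges stay open, we get the following.

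**Corollary 1.2.** *In every infinite-volume limit, the origin eventually lies in an infinite cluster with a probability which tends to $1$ as $\alpha\to0$.*

The proof also describes how the infinite cluster appears.

**Theorem 1.3.** *There are $\alpha_0,c,C,\nu>0$ such that for each $\alpha\le\alpha_0$ there is a time $t_*(\alpha)\in[\log2,1)$ with the following properties in every infinite-volume limit.*

1. *For $t<t_*$, $\ \mathbb P(0\leftrightarrow\partial\Lambda_n\text{ at time }t)\le C\exp(-c(t_*-t)^\nu n)$.*
2. *$\mathbb P(0\leftrightarrow\partial\Lambda_n\text{ at time }t_*)\le Cn^{-c}$.*
3. *For $t>t_*$ there is almost surely an infinite cluster at time $t$.*

*Moreover, $t_*(\alpha)\to\log 2$ as $\alpha\to0$.*

Let us explain why smallness of $\alpha$ is not enough by itself. A single frozen circuit traps everything inside it, and it freezes at the same rate as a single vertex. If each scale offered such a circuit for a time bounded away from zero, the origin would be trapped however small $\alpha$ is. This is how percolation fails in the diameter-frozen model.

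Kiss [13] proved that in that model clusters freeze only during the near-critical window. His proof rests on the tightness of the number of macroscopic clusters, which he obtains by counting disjoint arms. We use the same two ingredients to reach the opposite conclusion. The chance that a cluster of diameter $R$ freezes before the window at scale $R$ is over is about
$$\alpha\times(\text{number of clusters of diameter }R)\times(\text{length of the window}).$$
This is summable over the scales if the windows shrink polynomially.

In [13] the window is that of Bernoulli percolation. Here small frozen clusters have positive density and displace the critical time. Hence, for fixed $\alpha$, the near-critical theory of Bernoulli percolation gives no information at large scales. No FKG inequality is known for PCF either. We therefore reveal only as much of the configuration as is needed to decide which clusters freeze, and call the result the *environment*. Given the environment, the remaining edges are independent. We then prove the following implications at each scale, using the smaller ones.

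- Closed circuits at smaller scales make crossing probabilities insensitive to the environment.
- This gives an approximate FKG inequality, and with it closed circuits at the current scale.
- These circuits make the window short and the number of large clusters tight.
- Hence large frozen clusters are rare, and the environment is almost of finite range.

We expect that more is true.

**Conjecture 1.4.** *For small $\alpha$, PCF at time $t_*(\alpha)$ has the same scaling limit as critical Bernoulli percolation.*

Our proof is planar and says nothing about $d\ge3$. We also do not prove that the set of percolating $\alpha$ is an interval.

Let us mention related work and the origin of our tools. Freezing according to volume is analysed in [6]. The closest precedent for our setting is [8], where burnt clusters are treated as impurities in near-critical percolation, at scales where they do not yet displace the critical point. The comparison of boundary conditions in Lemma 2.4(a) is due to Mottram [15]. The concentration of conditional crossing probabilities follows the strategy of Ahlberg, Griffiths, Morris and Tassion [1] for Voronoi percolation. It uses the revealment method of [5, 18], and circuit variables as in Garban's appendix to [17]. The Appendix adapts the reflection argument of Russo, Seymour and Welsh, in a form close to [10]. Box-crossing estimates for other models without FKG were obtained by Beffara and Gayet [3]. The recursion in Section 4 is of the type used by Gouéré [11].

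In Section 2 we construct the process and the environment. In Section 3 we prove the main results, assuming Propositions 3.4 and 3.5. These are proved in Sections 4 and 5. A geometric lemma needed in Section 5 is proved in the Appendix.

## 2 Preliminary results

Distances are in the $\ell^\infty$ norm unless stated otherwise. We write $\Lambda(x,r)$ for the set of vertices within distance $r$ of a point $x$. For a vertex set $D$, the set $\partial D$ consists of the vertices of $D$ with a neighbour outside $D$. The edges of $D$ are those with both endpoints in $D$. A dual edge is closed if the edge it crosses is closed. A *scale* is a number $8^j$ with $j\geq 0$ an integer. Constants $c,C$ never depend on $\alpha$, the time, the scale or the domain.

A *connection function* is the indicator $f$ that two vertex sets $S,S'$ are joined by an open path using a given finite set of edges. Its *span* is $\operatorname{dist}(S,S')$. The main example is
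$$g_{x,r}=\mathbf 1\{\Lambda(x,r)\leftrightarrow\partial\Lambda(x,2r)\},$$
which has span $r$ and depends only on the edges of $\Lambda(x,2r)$ not in $\Lambda(x,r)$. It vanishes exactly when this annulus contains a closed dual circuit around $\Lambda(x,r)$.

### 2.1 Inequalities for product measures

We use the FKG and BK inequalities [12] and the following three facts. A superscript $(i)$ means that the $i$-th coordinate has been resampled. An *algorithm* reads coordinates one at a time, and may use auxiliary randomness.

**Theorem 2.1** (Efron–Stein [9, Theorem 3.1]). *If $Z$ is a bounded function of finitely many independent variables, then $\operatorname{Var}Z\le\sum_i\mathbb E[(Z-Z^{(i)})_+^2]$.*

**Theorem 2.2** (OSSS [16]). *Let $f,g$ be $\{0,1\}$-valued functions on a finite product probability space. If an algorithm computes $g$ and reads coordinate $i$ with probability $\delta_i$, then $\operatorname{Cov}(f,g)\le\sum_i\delta_i\,\mathbb P(f\neq f^{(i)})$.*

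**Lemma 2.3** (cf. [5, 18]). *Let $Q_i$ be disjoint groups of coordinates, and let $g_i$ be a $\{0,1\}$-valued function of $Q_i$. Suppose that an algorithm computes a $\{0,1\}$-valued function $f$, and visits each $Q_i$ with probability at most $\delta$. Then $\sum_i\operatorname{Cov}(f,g_i)^2\le\delta$.*

*Proof.* Put $a_i=\operatorname{Cov}(f,g_i)$ and $G=\sum a_i(g_i-\mathbb Eg_i)$. Reveal all of $Q_i$ when it is first visited. The conditional expectation $G'$ of $G$ at the end of the algorithm is the same sum restricted to the visited groups. It is a sum of martingale increments, so $\mathbb EG'^2\le\delta\sum a_i^2$. Hence $\sum a_i^2=\mathbb E[fG]=\mathbb E[fG']\le(\delta\sum a_i^2)^{1/2}$. ∎

### 2.2 Construction and boundary conditions

A *system* is PCF on a finite set, with free or warm boundary, or on the torus $\mathbb T_R=(\mathbb Z/100R\mathbb Z)^2$. A torus *contains* the boxes which embed in it, and we identify their vertices with those of $\mathbb Z^2$.

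All systems are driven by the same variables. These are independent exponential times $\tau_e$ of mean $1$, and a Poisson process of *marks* $(v,s,u)$ with intensity $\alpha\,ds\,du$ on $(0,\infty)\times(0,1)$ at each vertex $v$. The edge $e$ opens at time $\tau_e$ if both its endpoints are then warm. A mark $(v,s,u)$ freezes the cluster of $v$ at time $s$ if this cluster is warm, has at most $1/u$ vertices, and is not protected by a warm boundary. Thus each unprotected warm cluster freezes at rate $\alpha$. We write $\omega_t$ for the configuration at time $t$.

**Lemma 2.4.** *Compare the warm-boundary system on $D$ with a larger system containing $D$.*

*(a) An edge of $D$ which is open in the larger system is open in the system on $D$. A cluster which freezes in the system on $D$ freezes at the same time in the larger system.*

*(b) Let $F$ be a connected component of the set of vertices frozen at time $t$ in the larger system. If $F\subset D\setminus\partial D$, then each vertex of $F$ freezes at the same time in both systems.*

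*Proof.* (a) We check, event by event, the first assertion together with the following one: every cluster of the system on $D$ which avoids $\partial D$ is a cluster of the larger system, and is warm in both or frozen in both.

Frozen clusters of the system on $D$ avoid $\partial D$, so they are frozen in the larger system. Hence an edge of $D$ which opens in the larger system opens in both. If an edge opens in the system on $D$ and the resulting cluster avoids $\partial D$, then its endpoints were warm in both, so it opens in both. A mark has the same effect on a common cluster avoiding $\partial D$.

(b) Take the clusters of $F$ in the order in which they freeze. Let $\mathcal C$ freeze at time $s$. By (a), just before time $s$ the set $\mathcal C$ is connected and warm in the system on $D$. Let $e$ be an edge leaving $\mathcal C$ with $\tau_e<s$. In the larger system its outer endpoint froze before $\tau_e$, and it belongs to $F$. By induction this endpoint froze at the same time in the system on $D$, so $e$ is closed there too. Thus $\mathcal C$ is a cluster of both systems, and the same mark freezes it. ∎

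For an edge $e$ and $r>0$, let $\Lambda(e,r)$ be the box around the midpoint of $e$. Define $\omega^\rho_t(e)$ to be the state of $e$ at time $t$ in the warm-boundary system on $\Lambda(e,4\rho)$. By Lemma 2.4(a),
$$\omega_t(e)\le\omega^\rho_t(e)\quad\text{in every system containing }\Lambda(e,4\rho).\tag{2.1}$$

### 2.3 Probes and environments

Let $(v,s,u)$ be a mark with $v$ warm. Let $\mathcal C_r$ be the set of vertices joined to $v$ by open edges of $\Lambda(v,r)$ just before time $s$. The *probe* of this mark is the box $\Lambda(v,r)$, where $r\geq1$ is the least integer such that
$$\mathcal C_r\cap\partial\Lambda(v,r)=\emptyset\quad\text{or}\quad|\mathcal C_r|>1/u .$$
On a torus, a probe which would wrap around is the whole torus. The configuration in the probe determines whether the mark freezes a cluster. If it does, all edges touching that cluster lie in the probe.

An *environment* $\xi$ labels each edge *open*, *closed* or *free*. Let $P^\xi$ be the product measure under which free edges are open with probability $1-e^{-t}$, and the other edges are as labelled. The time $t$ will be clear from the context.

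On a torus we define the environment $\xi_t$ as follows. Edges lying in some probe made by time $t$ are labelled by their state at time $t$. All other edges are free.

**Lemma 2.5.** *Given $\xi_t$, the configuration $\omega_t$ has law $P^{\xi_t}$. The endpoints of free edges are warm at time $t$.*

*Proof.* Condition on the marks and treat them in chronological order. For each mark at a warm vertex $v$, read the times $\tau_e$ in $\Lambda(v,1),\Lambda(v,2),\dots$ until the probe is found. This is possible because the state of an edge is determined by $\tau_e$ and by the earlier freezing times, which are already known. Given everything read up to time $t$, the unread $\tau_e$ are still independent exponential variables. An unread edge touches no frozen cluster, so it is open exactly when $\tau_e\le t$. ∎

We also need a local version $\xi^\rho_t$ on $\mathbb Z^2$. Consider the warm-boundary system on $\Lambda(e,4\rho)$. If $e$ lies in a probe of radius at most $\rho$ made in this system by time $t$, we label $e$ by $\omega_t^\rho(e)$. Otherwise $e$ is free.

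Both $\omega^\rho_t$ and $\xi^\rho_t$ have laws invariant under all automorphisms of $\mathbb Z^2$. Their restrictions to edge sets at distance at least $10\rho$ are independent.

### 2.4 Block arguments

For a random configuration, let $u(R)$ be the probability that $[0,4R]\times[0,R]$ has no open left–right crossing.

**Lemma 2.6.** *There is $\varepsilon\in(0,10^{-4}]$ with the following property. Consider an automorphism-invariant random configuration whose restrictions to edge sets at distance at least $R/4$ are independent.*

*(a) If $\mathbb P(g_{0,R}=1)\le\varepsilon$, then $\mathbb P(0\leftrightarrow\partial\Lambda_L)\le Ce^{-cL/R}$ for all $L$.*

*(b) If $u(R)\le2\varepsilon$, then $u(8R)\le\varepsilon/2$. Moreover, with probability at least $1-Ce^{-cL/R}$, there is an open circuit around the origin in $\Lambda_{2L}\setminus\Lambda_L$ and an open path from $\Lambda_L$ to $\partial\Lambda_{32L}$.*

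*Proof.* Part (a) and the last assertion are the usual path-counting and Peierls arguments for finite-range dependent blocks of size $R$. For the bound on $u(8R)$, note that a strip of size $32R\times R$ is crossed if at most $30$ translated or rotated copies of $[0,4R]\times[0,R]$ are crossed. The top and bottom strips of $[0,32R]\times[0,8R]$ are independent, so $u(8R)\le(60\varepsilon)^2\le\varepsilon/2$. ∎

We fix this $\varepsilon$ from now on.

## 3 Proof of the main results

We first define the end of the window, and a quantity which bounds the amount of freezing at a given scale.

**Definition 3.1.** For a scale $R\ge8^5$, let $u_R(t)$ be the probability $u(R)$ for $\omega_t$ on $\mathbb T_R$. For any scale $R$ put
$$T(R)=1\wedge\inf\{t:\ u_r(t)\le\varepsilon\text{ for some scale }r\in[8^5,R]\}.$$

The function $T$ is non-increasing. Since $u_R$ is continuous, $u_R(t)\ge\varepsilon$ for $t\le T(R)$.

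**Definition 3.2.** Let $M(x,r;s)$ be the maximal number of vertex-disjoint open paths of diameter at least $\lfloor r/2\rfloor$ in $\Lambda(x,3r)$, at time $s$, in the warm-boundary system on $\Lambda(x,4r)$. Single vertices count as paths. Put
$$m(r)=\alpha\int_0^{T(r)}\mathbb E\,M(0,r;s)\,ds .$$

The next definition involves a constant $c_0\in(0,1/2]$ and a scale $K$, both provided by Proposition 3.5. Set
$$\beta=\frac{-\log(1-c_0)}{8\log8},\qquad R_*=8^3K,\qquad \eta_r=2(R_*/r)^{\beta/2}.$$
Let $A(x,r)$ be the set of edges of $\Lambda(x,3r)$ not in $\Lambda(x,r/2)$. Let $I^\xi_e(f)$ be the $P^\xi$-probability that $e$ is closed and pivotal for $f$ when $e$ is free, and $0$ otherwise.

**Definition 3.3.** The annulus $(x,r)$ is *good* for $\xi$ at time $t$ if the following hold.

- **(G1)** $P^\xi(g_{x,r}=0)\ge c_0$.
- **(G2)** For every environment $\zeta$ agreeing with $\xi$ on $A(x,r)$, and every connection function $f$ of span at least $r$,
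$$\operatorname{Cov}^{\zeta}(f,g_{x,r})\le\eta_r\sum_{e\in A(x,r)}I_e^{\zeta}(f).$$

Goodness depends only on the restriction of $\xi$ to $A(x,r)$. Given $p_0>0$, let $\mathsf H(R)$ be the following statement:

*for every $t\le T(R)$, the annulus $(0,R)$ is good for $\xi_t$ on $\mathbb T_R$ with probability at least $1-p_0$.*

By the Russo–Seymour–Welsh theorem (see [14]), there is $c_{\mathrm B}>0$ such that Bernoulli percolation with any parameter satisfies, for all scales $R\geq 8^5$,
$$u(R)\ge\varepsilon/2\ \Longrightarrow\ \mathbb P(g_{0,R}=0)\ge c_{\mathrm B}.\tag{3.1}$$

We now state the two technical propositions. The first says that rare freezing makes the process local.

**Proposition 3.4.** *For each $C_1>0$ and $b\in(0,1]$ there are $C_2,\alpha_1>0$ such that the following holds for $\alpha\le\alpha_1$. Let $\rho\ge8^3$ be a scale, and suppose that $m(r)\le C_1\alpha r^{-b}$ for all scales $r<\rho$. Put $\Delta(\rho)=C_2\alpha^{1/4}\rho^{-b/4}$, and let $t\le T(\rho)$.*

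*(a) For $L\ge\rho$, in any system containing $\Lambda_{L+10\rho}$, we have $\omega_t=\omega_t^\rho$ on $\Lambda_L$ with probability at least $1-(L/\rho)^2\Delta(\rho)$.*

*(b) For $R\ge8\rho$, on $\mathbb T_R$, we have $\xi_t=\xi_t^\rho$ on $\Lambda_{40R}$ with probability at least $1-(R/\rho)^2\Delta(\rho)$.*

The second says that locality carries goodness to the next scale.

**Proposition 3.5.** *There are $c_0\le c_{\mathrm B}$, $p_0\le\min\{c_0/4,\varepsilon/10\}$ and $K$, independent of $\alpha$, with the following property. Let $R>R_*$ be a scale. Suppose that $\mathsf H(r)$ holds for all scales $r\in[8^5,R)$. Suppose also that the conclusion of Proposition 3.4(b) holds for $\rho=R/K$, with $K^2\Delta(\rho)\le p_0/4$. Then $\mathsf H(R)$ holds.*

We fix these constants.

### 3.1 The window is short

Let $\mathsf L(R)$ be the following statement: for every $t\le T(R)$, on each of $\mathbb T_R$ and $\mathbb T_{8R}$, we have $\omega_t=\omega_t^{R/64}$ on $\Lambda_{32R}$ with probability at least $1-p_0$.

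**Lemma 3.6.** *Assume $\mathsf H(R)$ and $\mathsf L(R)$, and put $C_3=c_0^{-1}\log(1/p_0)$. If $s\le T(R)-C_3\eta_R$, then $\omega_s^{R/64}$ satisfies the hypothesis of Lemma 2.6(a).*

*Proof.* Work on $\mathbb T_R$. Let $g=g_{0,R}$, $\varphi(t)=\mathbb Eg(\omega_t)$ and $Z_t=E^{\xi_t}g$. The derivative $\varphi'(t)$ is the expected number of closed pivotal edges with warm endpoints. By Lemma 2.5 it is at least $\mathbb E\sum_eI_e^{\xi_t}(g)$.

When $(0,R)$ is good, (G2) with $f=g$, followed by (G1), gives
$$\sum_eI^{\xi_t}_e(g)\ge Z_t(1-Z_t)/\eta_R\ge c_0Z_t/\eta_R .$$
Therefore $\varphi'\ge(c_0/\eta_R)(\varphi-p_0)$ on $[0,T(R)]$. Integrating from $s$ to $T(R)$ yields $\varphi(s)\le2p_0$. By $\mathsf L(R)$, the corresponding probability for $\omega_s^{R/64}$ is at most $3p_0\le\varepsilon$. ∎

**Lemma 3.7.** *Let $b=\beta/4$. There is $C_1$ such that if $\mathsf H(r)$ and $\mathsf L(r)$ hold for all scales $r\in[8^5,R)$, then $m(R)\le C_1\alpha R^{-b}$.*

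*Proof.* Since $M(0,R;s)\le CR^2$, we may assume $R\ge8^{10}$. We first show that the number of large clusters is tight:
$$\mathbb E\,M(0,R;s)\le C\qquad\text{for }s\le T(R).\tag{3.2}$$

Fix $n$ with $(1-c_0)^n\le p_0$. For a scale $r\in[8^5,R)$, let $B(y,r)$ be the event that $\omega_s^{r/64}$ has more than $n$ disjoint open paths from $\Lambda(y,r)$ to $\partial\Lambda(y,2r)$. By $\mathsf L(r)$, $\mathsf H(r)$ and the BK inequality for $P^{\xi_s}$, we have $\mathbb P(B(y,r))\le3p_0$. For fixed $y$, these events are independent for different $r$.

Let $i\geq2$ satisfy $8^{-i}R\ge8^5$, and cover $\Lambda_{3R}$ by $C64^i$ boxes $\Lambda(y,8^{-i}R)$. A path counted by $M$ which starts in such a box crosses the annuli around $y$ at each of the $i-1$ scales in $[8^{-i}R,R/64]$. By (2.1), at most $n$ of the paths start in this box unless all $i-1$ events $B(y,r)$ occur. Hence
$$\mathbb P\big(M(0,R;s)>Cn64^i\big)\le C64^i(3p_0)^{i-1}.$$
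For the largest admissible $i$ we have $M\le C64^i$ deterministically. As $3p_0\cdot64^2<1/2$, summation gives (3.2).

Now let $r$ be the largest scale not exceeding $\sqrt R$. For $s\le T(r)-C_3\eta_r$, Lemmas 3.6 and 2.6(a), together with (2.1), give $\mathbb EM(0,R;s)\le CR^4e^{-c\sqrt R}$. Since $T(R)\le T(r)$, the remaining times in $[0,T(R)]$ have measure at most $C_3\eta_r\le CR^{-\beta/4}$. For these we use (3.2). ∎

### 3.2 The induction

Take $b,C_1$ from Lemma 3.7, and then $C_2,\alpha_1$ from Proposition 3.4. Choose $\alpha_0\le\alpha_1$ such that
$$(2048+K)^2C_2\alpha_0^{1/4}\le p_0/4,\qquad (100R_*)^2\alpha_0\le p_0 .\tag{3.3}$$

**Proposition 3.8.** *Let $\alpha\le\alpha_0$. Then $\mathsf H(R)$ and $\mathsf L(R)$ hold for all scales $R\ge8^5$, and the conclusions of Proposition 3.4 hold for all scales $\rho\ge8^3$.*

*Proof.* We prove by induction on $R$ that $m(R)\le C_1\alpha R^{-b}$ and, if $R\geq8^5$, that $\mathsf H(R)$ holds. Assume this for all smaller scales. Then Proposition 3.4 applies to all $\rho\in[8^3,R]$. By (3.3), it gives $\mathsf L(r)$ for $8^5\le r\le R$. Lemma 3.7 now bounds $m(R)$. If $R>R_*$, Proposition 3.5 gives $\mathsf H(R)$.

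Suppose that $8^5\le R\le R_*$, and let $t\le T(R)$. By (3.3), with probability at least $1-p_0$ there is no mark on $\mathbb T_R$ before time $1$. On this event all edges are free, and $P^{\xi_t}$ is Bernoulli percolation. For this Bernoulli measure, $u(R)\ge u_R(t)-p_0\ge\varepsilon/2$, so (G1) follows from (3.1).

For (G2), apply Theorem 2.2 to the algorithm which reads every edge on which $g_{0,R}$ depends. Resampling $e$ changes $f$ with probability at most $2I^\zeta_e(f)$, and $\eta_R\ge2$. ∎

### 3.3 Proofs of Theorems 1.1 and 1.3

Fix $t>\log2$. Bernoulli percolation with parameter $1-e^{-t}$ has $u(R)\le\varepsilon/2$ for all large $R$. For fixed $R$, the probability of a mark on $\mathbb T_R$ before time $t$ tends to $0$ with $\alpha$. Hence
$$\text{for each large scale }R,\quad T(R)\le t\ \text{ once $\alpha$ is small enough.}\tag{3.4}$$
We decrease $\alpha_0$ so that $T(R_1)<1$ for some fixed scale $R_1$ and all $\alpha\le\alpha_0$. We claim that
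$$u_R(T(R))\le\varepsilon\qquad\text{for all scales }R\ge R_1.\tag{3.5}$$

The inequality holds at the scale $r\le R_1$ which attains the infimum defining $T(R_1)$. Suppose that it holds at some scale $R$. By $\mathsf L(R)$, the configuration $\omega^{R/64}_{T(R)}$ satisfies the hypothesis of Lemma 2.6(b). That lemma and $\mathsf L(R)$ give $u_{8R}(T(R))\le\varepsilon/2+p_0\le\varepsilon$. So $T(8R)$ is the first time at which $u_{8R}\le\varepsilon$, and the inequality holds at scale $8R$. This proves (3.5).

Put $L_j=j8^j$. Let $G_j$ be the event that, at time $T(8^j)$, there is an open circuit around the origin in $\Lambda_{2L_j}\setminus\Lambda_{L_j}$ and an open path from $\Lambda_{L_j}$ to $\partial\Lambda_{32L_j}$.

Let $8^j\geq R_1$. By (3.5), Lemma 2.6(b) applies to $\omega^{\rho}_{T(8^j)}$ with $\rho=8^{j-2}$. Combining it with Proposition 3.4(a), we get
$$\mathbb P(G_j^c)\le Ce^{-cj}+Cj^2\Delta(8^{j-2})\le C'e^{-c'j}\tag{3.6}$$
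in every system containing $\Lambda_{40L_j}$.

The events $G_j$ refer to different times, but open edges stay open. Since $L_{j+1}\le16L_j$, the path of $G_j$ meets the circuits of both $G_j$ and $G_{j+1}$. So on $G_i\cap\dots\cap G_j$, the circuit of $G_i$ is joined to $\partial\Lambda_{32L_j}$ at time $T(8^i)$.

*Proof of Theorem 1.1.* Choose $i$ so large that $8^i\geq R_1$, that (3.4) applies to $R=8^i$, and that the bounds (3.6) for $j\ge i$ add up to at most $\kappa/2$. Then take $\alpha\le\alpha_0$ so small that $T(8^i)\le t$ and $\alpha t|\Lambda_{32L_i}|\le\kappa/2$.

A given vertex freezes by time $t$ with probability at most $\alpha t$. Hence, with probability at least $1-\kappa/2$, the configuration $\omega_t$ agrees on $D\cap\Lambda_{32L_i}$ with the Bernoulli configuration $\{e:\tau_e\le t\}$. This proves the theorem for $n\le32L_i$.

For larger $n$, let $j>i$ be minimal with $32L_j\ge n$. Then $40L_j\le20n$, so (3.6) applies to $G_i,\dots,G_j$. With probability at least $\theta(1-e^{-t})-\kappa$, all these events occur and $0\leftrightarrow\partial\Lambda_{2L_i}$ at time $t$. Then $0\leftrightarrow\partial\Lambda_n$ at time $t$. ∎

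*Proof of Theorem 1.3.* Let $t_*=\lim_{R\to\infty}T(R)$. The bounds below concern local events and are uniform in the system, so they pass to every infinite-volume limit.

For $t<t_*$, let $R\geq8^5$ be the least scale with $C_3\eta_R\le t_*-t$. Then $R\le C(t_*-t)^{-2/\beta}$. Lemmas 3.6 and 2.6(a), with (2.1), give part 1 with $\nu=2/\beta$.

Since $t_*\le T(R)$, the statements $\mathsf H(R)$ and $\mathsf L(R)$ give
$$\mathbb P\big(g_{0,R}(\omega^{R/64}_{t_*})=0\big)\ge c_0(1-p_0)-p_0\ge c_0/2.$$
These events are independent for different scales, so (2.1) gives part 2.

For $t>t_*$ we have $T(8^i)<t$ for all large $i$. By (3.6), the box $\Lambda_{2L_i}$ meets an infinite cluster at time $t$ with probability at least $1-Ce^{-ci}$. This gives part 3.

Finally, PCF is dominated by Bernoulli percolation, so part 3 forces $t_*\ge\log2$. By (3.4), $t_*\to\log2$ as $\alpha\to0$. ∎

## 4 Proof of Proposition 3.4

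Write $r_j=8^j$ and $\mu_j=C_1\alpha r_j^{-b}$. A cluster has *class* $j\geq1$ if its diameter lies in $[r_j,r_{j+1})$, and class $0$ if its diameter is less than $8$. Fix a system and $t\le T(\rho)$. Only scales below $\rho$ occur in this section, and for them $t\le T(r_j)$. In this section constants may depend on $C_1$ and $b$.

By Lemma 2.4(a), the number of clusters of class at least $j$ which meet $\Lambda(y,r_j)$ at time $s$ is at most $M(y,r_j;s)$. So these clusters freeze at total rate at most $\alpha M(y,r_j;s)$. Let $E(y,j)$ be the event that a cluster of class exactly $j$ meeting $\Lambda(y,r_j)$ freezes by time $t$.

**Lemma 4.1.** *If the boxes $\Lambda(y_i,10r_{j_i})$ are disjoint and contained in the system, then*
$$\mathbb P\Big(\bigcap_iE(y_i,j_i)\Big)\le\prod_iq_{j_i},\qquad\text{where }q_j=4\mu_j^{1/4}.$$

*Proof.* Let $Y_i(s)$ count the freezings which realise $E(y_i,j_i)$, and let $A_i(s)$ be its compensator. The clusters counted by $Y_i$ lie in $\Lambda(y_i,9r_{j_i})$, so the processes $Y_i$ have no common jumps. Moreover,
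$$A_i(t)\le V_i:=\alpha\int_0^tM(y_i,r_{j_i};s)\,ds .$$
The variables $V_i$ are independent, and $\mathbb EV_i\le\mu_{j_i}$.

Put $w_i=\mu_{j_i}^{1/2}$. For any index set $J$, the process $\prod_{i\in J}(1+1/w_i)^{Y_i}e^{-A_i/w_i}$ is a non-negative supermartingale starting at $1$. Thus
$$\mathbb P\big(Y_i(t)\ge1\text{ and }V_i\le w_i\text{ for all }i\in J\big)\le\prod_{i\in J}ew_i .$$
By independence and Markov's inequality,
$$\mathbb P\big(V_i>w_i\text{ for all }i\notin J\big)\le\prod_{i\notin J}w_i .$$
The intersection of these two events has probability at most the geometric mean of the two bounds. Summing over $J$ gives $\prod_i2(ew_i)^{1/2}\le\prod_iq_{j_i}$. ∎

**Lemma 4.2.** *Suppose that $\alpha$ is small and that the system contains $\Lambda(x,3\rho)$. The probability that some connected component of the frozen set at time $t$ has diameter at least $\rho$ and meets $\Lambda(x,\rho)$ is at most $C\alpha^{1/4}\rho^{-b/4}$.*

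*Proof.* Let $X(x,k)$ be the event that some path in $\Lambda(x,40r_k)$ joins $\Lambda(x,20r_k)$ to $\partial\Lambda(x,40r_k)$ and has all its vertices in clusters of class at most $k$ frozen by time $t$.

The event $X(x,0)$ implies one of at most $C$ events $E(y,0)$. For $k\geq1$, the event $X(x,k)$ implies one of the following.

- $E(y,k)$ occurs for some $y\in r_k\mathbb Z^2\cap\Lambda(x,41r_k)$.
- $X(x',k-1)$ and $X(x'',k-1)$ both occur, for two points of $r_{k-1}\mathbb Z^2\cap\Lambda(x,321r_{k-1})$ at distance more than $120r_{k-1}$ from each other.

Indeed, if the path meets no cluster of class $k$, take $x'$ and $x''$ next to its two ends.

Iterating, we see that $X(x,k)$ implies $\bigcap_{(y,j)\in W}E(y,j)$ for some $W$ in a deterministic family $\mathcal W(x,k)$. By induction on $k$, the boxes $\Lambda(y,10r_j)$ with $(y,j)\in W$ are disjoint and lie in $\Lambda(x,60r_k)$. Let $a_k$ be the supremum over $x$ of $\sum_{W\in\mathcal W(x,k)}\prod_{(y,j)\in W}q_j$. Then
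$$a_0\le Cq_0,\qquad a_k\le Cq_k+Ca_{k-1}^2 .$$
Since $q_k=8^{-b/4}q_{k-1}$, induction gives $a_k\le2Cq_k$ once $\alpha$ is small. By Lemma 4.1, $\mathbb P(X(x,k))\le2Cq_k$.

Now take $r_k=\rho/512$. On the event in the lemma, there are two possibilities. Either a frozen cluster of class at least $k+1$ meets $\Lambda(x,2\rho)$, which has probability at most $C\mu_{k+1}$. Or one of at most $C$ events $X(y,k)$, with $y\in\Lambda(x,\rho+r_k)$, occurs. ∎

*Proof of Proposition 3.4.* Suppose that no component of the frozen set at time $t$ with diameter at least $\rho$ meets $\Lambda(e,2\rho)$. By Lemma 2.4, each vertex of $\Lambda(e,2\rho)$ then has the same history up to time $t$ in our system and in the warm-boundary system on $\Lambda(e,4\rho)$. So does each edge of $\Lambda(e,2\rho)$. Part (a) follows from Lemma 4.2 and a union bound over $C(L/\rho)^2$ boxes.

On the same event, the two systems make the same probes of radius at most $\rho$ containing $e$. For part (b) it therefore remains to exclude probes of radius greater than $\rho$ on the torus.

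Put $r=\rho/8$. A mark at $v\in\Lambda(y,r)$ produces such a probe only if $\mathcal C_{4r}$ meets $\partial\Lambda(v,4r)$ and $u\le1/|\mathcal C_{4r}|$. In that case the open component of $v$ within $\Lambda(y,3r)$ is contained in $\mathcal C_{4r}$ and reaches $\partial\Lambda(y,3r)$. The vertices of one such component together produce these marks at rate at most $\alpha$. There are at most $M(y,r;s)$ such components. So the probability of a probe of radius greater than $\rho$ on $\mathbb T_R$ by time $t$ is at most $C(R/\rho)^2m(\rho/8)$. This proves (b). ∎

## 5 Proof of Proposition 3.5

We work with the finite-range environment at scale $\rho=R/K$, and return to the torus at the end. Step 1 finds good annuli around every point, and Step 2 uses them to build an algorithm which rarely visits any given place. Step 3 bounds the influence of a box. Step 4 proves (G2). Steps 5 and 6 prove (G1).

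The constants are chosen in the following order. Let $c_1,c_2$ be as in Lemma A.1, and put $c_0=\min\{c_1/2,c_{\mathrm B},1/2\}$. This determines $\beta\le1/24$. Put $\lambda=\beta/10$, and choose $p_0\le\min\{c_0/4,\varepsilon/10\}$ with $2p_0\le8^{-13/\lambda}$. Finally, $K=8^\ell$, where $\ell$ is a sufficiently large multiple of $8$. In this section, constants $C$ do not depend on $K$.

Fix $t\le T(R)$ and write $\xi=\xi_t^\rho$.

**Step 1.** *With probability close to $1$, there are good annuli around every point.*

Let $r\in[64\rho,R)$ be a scale. By $\mathsf H(r)$ and Proposition 3.4(b), any annulus $(x,r)$ is good for $\xi$ with probability at least $1-2p_0$. For fixed $x$ these events are independent for different $r$, since the sets $A(x,r)$ are at distance more than $10\rho$ from each other.

Let $U$ be the event that the following hold for every $x\in\rho\mathbb Z^2\cap\Lambda_{41R}$.

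- **(U1)** Some annulus $(x,r_x)$ with $64\rho\le r_x\le64K^\lambda\rho$ is good.
- **(U2)** At least $\ell/8$ of the $\ell/4$ annuli $(x,r)$ with $K^{1/4}\rho<r\le K^{1/2}\rho$ are good.

By the choice of $p_0$,
$$\mathbb P(U^c)\le CK^2\big((2p_0)^{\lambda\ell}+2^{\ell/4}(2p_0)^{\ell/8}\big)\le K^{-10}.\tag{5.1}$$
By (G1) and the definition of $\beta$, property (U2) implies
$$P^\xi\big(\Lambda(x,K^{1/4}\rho)\leftrightarrow\partial\Lambda(x,2K^{1/2}\rho)\big)\le(1-c_0)^{\ell/8}=K^{-\beta}.\tag{5.2}$$

**Step 2.** *A connection function $f$ of span at least $R/10^4$ is computed by an algorithm which visits $\Lambda(x,K^{1/4}\rho)$ with probability at most $2K^{-\beta}$, for every $x$ satisfying (5.2).*

Let $S,S'$ be the sets defining $f$. Choose an integer $h$ uniformly between $0$ and the span. Using only the edges allowed in $f$, explore the open clusters of all vertices at distance exactly $h$ from $S$. Every path from $S$ to $S'$ contains such a vertex, so this determines $f$.

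The starting set meets $\Lambda(x,2K^{1/2}\rho)$ with probability at most $CK^{-1/2}\le K^{-\beta}$. If it does not, a visit to $\Lambda(x,K^{1/4}\rho)$ requires the event in (5.2).

**Step 3.** *The influence of a box is bounded by a covariance.*

Let $f^x$ be the value of $f$ after all edges of $\Lambda(x,64\rho)$ have been closed, and put $\nabla_x f=E^\xi[f-f^x]\geq0$. Assume (U1) at $x$, and write $g_x=g_{x,r_x}$. We claim that if $f$ has span at least $R/10^4$, then
$$\nabla_xf\le c_0^{-1}\operatorname{Cov}^\xi(f,g_x).\tag{5.3}$$

When $g_x=0$, every open path meeting $\Lambda(x,r_x)$ has diameter at most $4r_x$. This is less than the span of $f$, so $f=f^x$. As $f^x$ and $g_x$ are increasing, FKG gives
$$E^\xi[f(1-g_x)]=E^\xi[f^x(1-g_x)]\le E^\xi[f^x]\,P^\xi(g_x=0).$$
Hence $\operatorname{Cov}^\xi(f,g_x)\ge P^\xi(g_x=0)\,\nabla_xf$, and (G1) gives (5.3).

**Step 4.** *On $U$, the annulus $(0,R)$ satisfies (G2).*

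Partition the edges into blocks indexed by $x\in\rho\mathbb Z^2$, according to the square $x+[0,\rho)^2$ which contains their midpoint. Let $\mathcal X$ index the blocks on which $g_{0,R}$ depends. For $x\in\mathcal X$, all sets $A(x,r)$ appearing in (U1) and (U2) lie in $A(0,R)$. So Steps 2 and 3 apply at these $x$ to every environment $\zeta$ agreeing with $\xi$ on $A(0,R)$.

Let $f$ have span at least $R$, and work under $P^\zeta$. Resampling block $x$ does not change $f^x$, and $f\geq f^x$. So it changes $f$ with probability at most $2\nabla_xf$.

Apply Theorem 2.2, with the blocks as coordinates, to the algorithm of Step 2 for $g_{0,R}$. Then use (5.3), and (G2) for the annuli $(x,r_x)$. We obtain
$$\operatorname{Cov}^\zeta(f,g_{0,R})\le4K^{-\beta}\sum_{x\in\mathcal X}\nabla_xf\le\frac{4K^{-\beta}\eta_\rho}{c_0}\sum_{x\in\mathcal X}\ \sum_{e\in A(x,r_x)}I^\zeta_e(f).$$
Each edge belongs to at most $CK^{2\lambda}$ of the sets $A(x,r_x)$. For large $K$,
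$$CK^{2\lambda-\beta}\eta_\rho\le K^{-\beta/2}\eta_\rho=\eta_R .$$
This is (G2).

**Step 5.** *If $f$ is a connection function of span at least $R/10^4$ depending only on edges of $\Lambda_{40R}$, then*
$$\operatorname{Var}(E^\xi f)\le K^{-\beta/2}.\tag{5.4}$$

Group the driving variables, namely the times $\tau_e$ and the marks, according to the squares $x+[0,\rho)^2$. Resampling the group at $x$ changes $\xi$ only inside $\Lambda(x,64\rho)$. Hence it leaves $E^\xi f^x$ unchanged, and decreases $E^\xi f$ by at most $\nabla_xf$. By Theorem 2.1,
$$\operatorname{Var}(E^\xi f)\le\mathbb E\sum_{x\in\rho\mathbb Z^2\cap\Lambda_{41R}}(\nabla_xf)^2 .$$

On $U$, split the points $x$ into $CK^{2\lambda}$ classes so that the boxes $\Lambda(x,2r_x)$ in each class are disjoint. Each box lies in $\Lambda(x,K^{1/4}\rho)$. By Step 2 and Lemma 2.3, the sum of $\operatorname{Cov}^\xi(f,g_x)^2$ over one class is at most $2K^{-\beta}$. By (5.3), $\sum_x(\nabla_xf)^2\le CK^{2\lambda-\beta}$ on $U$.

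Off $U$ the sum is at most $CK^2$. Together with (5.1), this gives (5.4) for large $K$.

**Step 6.** *The annulus $(0,R)$ satisfies (G1) with probability close to $1$.*

We apply Lemma A.1 to $\xi$. Since $t\le T(R)$, we have $u_R(t)\ge\varepsilon$. Lemma 2.5 and Proposition 3.4(b) then give hypothesis (i). For large $K$, hypothesis (ii) follows from (5.4), and hypothesis (iii) from (5.1) and (5.2). Hence
$$\mathbb E\,P^\xi(g_{0,R}=0)\ge c_1\ge2c_0.$$
By (5.4) and Chebyshev's inequality, (G1) fails with probability at most $c_0^{-2}K^{-\beta/2}$.

We combine this with Step 4, and return to the torus by Proposition 3.4(b). The annulus $(0,R)$ fails to be good for $\xi_t$ with probability at most
$$K^{-10}+c_0^{-2}K^{-\beta/2}+p_0/4 .$$
This is at most $p_0$ for large $K$, which proves $\mathsf H(R)$. ∎

## A Appendix: closed circuits from closed crossings

It is essential for the induction that the constant $c_1$ below depends only on $\varepsilon$, and not on the probability of circuits at smaller scales.

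**Lemma A.1.** *There are $c_1,c_2>0$, depending only on $\varepsilon$, with the following property. Let $R,\rho$ be scales with $30\rho<R/10^5$. Let $\xi$ be an automorphism-invariant random environment whose restrictions to edge sets at distance at least $10\rho$ are independent. Put $\mu=\mathbb EP^\xi$, and assume the following.*

*(i) Under $\mu$, we have $u(R)\ge\varepsilon/2$.*

*(ii) $\operatorname{Var}(E^\xi f)\le c_2$ for every connection function $f$ of span at least $R/10^4$ depending only on edges of $\Lambda_{40R}$.*

*(iii) With probability at least $1-c_2$, every $x\in\rho\mathbb Z^2\cap\Lambda_{41R}$ satisfies $P^\xi\big(\Lambda(x,30\rho)\leftrightarrow\partial\Lambda(x,R/10^5)\big)\le1/2$.*

*Then $\mu(g_{0,R}=0)\ge c_1$.*

*Proof.* In this proof, paths are closed dual paths. We shift coordinates so that dual vertices have integer coordinates, and call the line $\{y=0\}$ the axis. Put $k=R/4096$ and $Q=[-10k,10k]\times[0,100k]$. Constants $c$ depend only on $\varepsilon$. The measure $\mu$ has the same symmetries and the same range of dependence as $\xi$.

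**Step 1.** *It suffices to show that one of the following events has $\mu$-probability at least $c$.*

- (V) A path crosses $Q$ from bottom to top.
- (B) A path in $[-10k,30k]\times[0,100k]$ joins two points of the axis at distance at least $3k$.

Consider events $A_1,\dots,A_n$ whose complements are given by connection functions as in (ii). FKG for $P^\xi$, followed by (ii), gives
$$\mu\Big(\bigcap_iA_i\Big)\ge\mathbb E\prod_iP^\xi(A_i)\ge\prod_i\mu(A_i)-n\sqrt{c_2}.\tag{A.1}$$
By duality, this applies to the event that a path in a rectangle joins two boundary arcs, provided that the two complementary arcs are at distance at least $k/2$.

In case (V), overlapping translates and rotations of $Q$ give long crossings in the usual way.

In case (B), there are segments $[ik,(i+1)k)$ and $[jk,(j+1)k)$ of the axis, with $j\ge i+3$, which are joined in $[-12k,32k]\times[0,100k]$ with probability at least $c$. Paths realising this event and its translate by $k$ have interlaced endpoints, so they intersect. Successive translates therefore give long crossings as well.

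In both cases, a bounded number of translated and rotated events forces a circuit in the annulus of $g_{0,R}$. If $c_2$ is small, (A.1) gives the conclusion.

**Step 2.** *A reflection produces two paths which almost meet.*

Call a path *rising* if only its first vertex lies on the axis and its other vertices lie above it. Let $S=[-k,k]\times\{0\}$. By (i), duality and a union bound over the starting segment, a rising path from $S$ reaches height $R$ with probability at least $\varepsilon'=2^{-15}\varepsilon$. Such a path reaches the top, left or right side of $Q$ before leaving $Q$.

If (V) has probability at least $\varepsilon'/3$, we are done. Otherwise, by symmetry, with probability at least $\varepsilon'/3$ there is a rising path in $Q$ from $S$ to the right side of $Q$. Stop such paths on reaching that side, and let $\Gamma$ be the outermost one, that is, the one nearest to the top left corner.

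Fix a possible value $\gamma$ of $\Gamma$. Together with its mirror image in the line $\{x=10k\}$, it forms an *arch*. Let $\Omega$ be the open domain between the arch and the axis. The event $\{\Gamma=\gamma\}$ depends only on edges of the upper half-plane outside $\Omega$.

Let the *layer* be the set of points within Euclidean distance $20\rho$ of the arch. Let $S'=S+(10k,0)$. Call a curve *admissible* if it is the initial piece of a rising path from $S'$, up to its first point $z$ in the layer, and if $z$ lies in $\{x\le10k\}$. The curve may consist of a single point. Let $G_\gamma$ be the event that an admissible curve exists.

Any rising path from $S'$ to height $R$ enters the layer. By reflection symmetry, $\mu(G_\gamma)\ge\varepsilon'/2$. The event $G_\gamma$ depends only on edges of $\Omega$ at Euclidean distance at least $20\rho-1$ from the arch. It is therefore independent of $\{\Gamma=\gamma\}$ under $\mu$. Summing over $\gamma$, we get
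$$\mu(\Gamma\text{ exists and }G_\Gamma\text{ occurs})\ge\varepsilon'^2/6 .\tag{A.2}$$

**Step 3.** *A small circuit closes the gap.*

Fix an environment $\xi$ for which the event in (iii) holds, and work under the product measure $P^\xi$. Condition on $\Gamma=\gamma$ and on $G_\gamma$.

Extend each admissible curve by a straight segment $\sigma$ from its endpoint $z$ to a nearest point of the arch. Since $z$ lies in $\{x\le10k\}$, this point can be taken on $\gamma$. Such segments run inside the layer, and they cross neither each other nor any admissible curve. There is therefore a right-most admissible curve $\chi$. As for the lowest crossing of a rectangle, the event that $\chi$ takes a given value depends only on edges lying at least partly on or to the right of $\chi\cup\sigma$. If a one-point admissible curve exists, we simply take such a curve as $\chi$.

Condition on $\chi$ as well. Let $W$ be the part of $\Omega$ to the left of $\chi\cup\sigma$. It is a Jordan domain bounded by $\chi$, $\sigma$, a piece of $\gamma$, and a segment $I$ of the axis. The segment $I$ runs from the start of $\gamma$ to the start of $\chi$, so it contains $[k,9k]\times\{0\}$.

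The edges inside $W$ which do not touch $\sigma$ are still unconditioned. Resample all other edges to obtain a configuration with law $P^\xi$. Apply (iii) at a point of $\rho\mathbb Z^2$ nearest to $z$. With probability at least $1/2$, the new configuration has a closed dual circuit which surrounds $\sigma$, does not touch it, and has diameter less than $k/10$.

Choose $w\in\{(4k,0),(6k,0)\}$ at distance at least $k$ from $z$. The circuit separates $\sigma$ from $w$. So it contains a crosscut of $W$ which separates $\sigma$ from $w$ in $W$. This crosscut uses only edges that were not resampled, and hence it is a path in the original configuration.

One end of the crosscut lies on $\gamma$, or on $I$ to the left of $w$. The other lies on $\chi$, or on $I$ to the right of $w$. The two ends cannot both lie on $I$, because the circuit stays far from $w$. In each of the three remaining cases, the crosscut together with pieces of $\gamma$ and $\chi$ joins two points of the axis at distance at least $3k$. Thus (B) occurs.

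By (A.2) and (iii), the event (B) has $\mu$-probability at least $(\varepsilon'^2/6-c_2)/2$. This is at least $c$ if $c_2$ is small, and Step 1 completes the proof. ∎

## References

[1] D. Ahlberg, S. Griffiths, R. Morris and V. Tassion. Quenched Voronoi percolation. *Adv. Math.* 286 (2016).

[2] D. Aldous. The percolation process on a tree where infinite clusters are frozen. *Math. Proc. Cambridge Philos. Soc.* 128 (2000).

[3] V. Beffara and D. Gayet. Percolation without FKG. Preprint (2017).

[4] E. Ben-Naim and P. L. Krapivsky. Percolation with multiple giant clusters. *J. Phys. A* 38 (2005).

[5] I. Benjamini, G. Kalai and O. Schramm. Noise sensitivity of Boolean functions and applications to percolation. *Publ. Math. IHÉS* 90 (1999).

[6] J. van den Berg, D. Kiss and P. Nolin. Two-dimensional volume-frozen percolation: deconcentration and prevalence of mesoscopic clusters. *Ann. Sci. Éc. Norm. Supér.* 51 (2018).

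[7] J. van den Berg, B. N. B. de Lima and P. Nolin. A percolation process on the square lattice where large finite clusters are frozen. *Random Structures Algorithms* 40 (2012).

[8] J. van den Berg and P. Nolin. Near-critical percolation with heavy-tailed impurities, forest fires and frozen percolation. arXiv:1810.08181.

[9] S. Boucheron, G. Lugosi and P. Massart. *Concentration Inequalities.* Oxford University Press (2013).

[10] H. Duminil-Copin and V. Tassion. Renormalization of crossing probabilities in the planar random-cluster model. *Mosc. Math. J.* 20 (2020).

[11] J.-B. Gouéré. Subcritical regimes in the Poisson Boolean model of continuum percolation. *Ann. Probab.* 36 (2008).

[12] G. Grimmett. *Percolation*, 2nd edition. Springer (1999).

[13] D. Kiss. Frozen percolation in two dimensions. arXiv:1302.6727.

[14] L. Köhler-Schindler and V. Tassion. Crossing probabilities for planar percolation. *Duke Math. J.* 172 (2023).

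[15] E. Mottram. Percolation with constant freezing. *J. Stat. Phys.* 155 (2014); arXiv:1309.1752.

[16] R. O'Donnell, M. Saks, O. Schramm and R. Servedio. Every decision tree has an influential variable. *Proc. 46th FOCS* (2005).

[17] O. Schramm and S. Smirnov, with an appendix by C. Garban. On the scaling limits of planar percolation. *Ann. Probab.* 39 (2011).

[18] O. Schramm and J. Steif. Quantitative noise sensitivity and exceptional times for percolation. *Ann. of Math.* 171 (2010).
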